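\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\rep}{\operatorname{Rep}_N(A)}
\newcommand{\orep}{\mathcal O(\operatorname{Rep}_N(A))}
\newcommand{\Mat}{\operatorname{Mat}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\W}{\mathcal W}

\title{Quantization of double Poisson brackets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
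A double Poisson bracket on an associative algebra $A$ makes every representation scheme $\rep$ Poisson. N.~Safonkin quantized these brackets for free algebras over $\mathbb C$ by lifting Kontsevich's formula, which cannot be reduced modulo a prime.

We show that in odd characteristic $p$ every double Poisson algebra carries a noncommutative $p$-th power operation. It makes $A/[A,A]$ and all the algebras $\orep$ restricted Lie algebras. For finitely generated $A$, smooth or not, we split $\rep$ into finitely many smooth Poisson strata, and construct star-products Zariski locally on each of them, with all Casimir functions central. As an application in characteristic zero, we prove that no nonzero log-canonical bracket comes from a double Poisson bracket, even birationally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Kontsevich--Rosenberg principle \cite{KR00}, a structure on an associative algebra $A$ deserves a geometric name if it induces the structure of that name on all the representation schemes $\rep$. For Poisson structures this is achieved by the double Poisson brackets of M.~Van den Bergh \cite{VdB08}. D.~Calaque asked in 2010 how these should be quantized. N.~Safonkin \cite{Saf25} defined double star-products and constructed one for each double Poisson bracket on $\mathbb C\langle x_1,\dots,x_d\rangle$. His formula keeps the coefficients of M.~Kontsevich's formula \cite{Kon03}, which are integrals over configuration spaces.

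Double Poisson brackets make sense over any field, and the standard examples are quantized without denominators, by Weyl algebras and enveloping algebras. In characteristic $p$ these algebras are finite over their centers. One may ask whether this is a feature of the examples or of the definition.

It is not a feature of Poisson brackets in general. Write $H_f=\{f,-\}$. R.~Bezrukavnikov and D.~Kaledin \cite{BK08} showed that a symplectic variety in odd characteristic $p$ can have a quantization whose center lifts all $p$-th powers only if the derivations $H_f^p$ are again Hamiltonian. This fails already for $\{x,y\}=xy$. They introduced restricted Poisson algebras, studied further in \cite{BYZ17}, and quantized restricted symplectic varieties under cohomological assumptions. In the present paper we prove that their condition holds automatically for all brackets of noncommutative origin, degenerate or not, and draw consequences for quantization.

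\subsection{Main results}
Let $\Bbbk$ be algebraically closed of characteristic $p>2$. We write $A_\natural=A/[A,A]$, and view $a\in A$ as the matrix $(a_{ij})$ of functions on $\rep$. The first result is a $p$-th power operation which obeys the Kontsevich--Rosenberg principle.

\begin{theorem}\label{thA}
Let $A$ be any double Poisson algebra over $\Bbbk$. For each $a\in A$ there is a tensor $a^{[p]}=\sum c_1\otimes\dots\otimes c_p\in A^{\otimes p}$ such that, for all $N$ and all $\xi\in\Mat(\Bbbk)$,
\[
\big(H_{\tr(a\xi)}\big)^p=H_g\quad\text{on }\orep,\qquad g=\sum\tr(c_1\xi\, c_2\xi\cdots c_p\xi).
\]
Moreover, $(\ad\bar a)^p=\ad\overline{\sum c_1\cdots c_p}$ in the Lie algebra $A_\natural$. Both $A_\natural$ and $\orep$ admit restricted Lie algebra structures.
\end{theorem}

The second result concerns quantization. By a \emph{star-product} on a Poisson algebra $R$ we mean a unital associative product $f\star g=fg+O(\hbar)$ on $R[[\hbar]]$, given by bidifferential operators, with $f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2)$.

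\begin{theorem}\label{thB}
Let $A$ be a finitely generated double Poisson algebra over $\Bbbk$.
\begin{enumerate}[label=\arabic*)]
\item The reduced irreducible components of $\rep$ are Poisson subschemes. As a set, $\rep$ is a finite disjoint union of smooth locally closed Poisson subvarieties, on each of which the bracket has constant rank.
\item Let $Y\subset\rep$ be any smooth locally closed Poisson subvariety of constant rank $2n$. Every point of $Y$ has an affine neighborhood $\operatorname{Spec}R$ in $Y$ with a star-product that is bilinear over the Poisson center $S\supset R^p$ of $R$. After inverting $\hbar$ it is an Azumaya algebra of degree $p^n$ over $S((\hbar))$.
\end{enumerate}
In particular, the Poisson function field of every component of $\rep$ can be quantized.
\end{theorem}

The first item is not automatic in characteristic $p$. If the nonzero brackets of the coordinates on $\mathbb A^4$ are $\{x,y\}=1$ and $\{z,w\}=x^p$, then the rank drops on the hyperplane $x=0$, which is not Poisson.

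The third result is about characteristic zero.

\begin{theorem}\label{thC}
Let $A$ be a finitely generated double Poisson algebra over an algebraically closed field $k$ of characteristic zero. Let $K$ be the function field of an irreducible Poisson subvariety of $\rep$ or of $\rep/\!\!/\operatorname{GL}_N$. If $K=k(t_1,\dots,t_m)$ is purely transcendental in the $t_i$, and $\{t_i,t_j\}=\lambda_{ij}t_it_j$ with $\lambda_{ij}\in k$, then all $\lambda_{ij}$ vanish.
\end{theorem}

G.~Massuyeau and V.~Turaev \cite{MT14} obtained the Goldman bracket \cite{Gol86} of a surface with boundary from a double \emph{quasi}-Poisson bracket on the group algebra. Theorem~\ref{thC} shows that in positive genus a double Poisson bracket cannot do this, see Corollary~\ref{corG}.

Theorem~\ref{thB} falls short of a full analog of Safonkin's theorem in two respects. We do not quantize a whole neighborhood in $\rep$ of a point where the rank drops, and our star-products are constructed for each $N$ separately. We do not know whether these restrictions can be removed for free algebras. For nondegenerate brackets on free algebras the star-product is global, see Corollary~\ref{corF}.

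\subsection{Outline of the paper}
Section~\ref{s2} contains the notation. In Section~\ref{s3} we construct the double $p$-th power. In Section~\ref{s4} we extend Hamiltonian derivations to formal automorphisms without dividing by factorials, and obtain the strata. The star-products are built in Section~\ref{s5}. That section is a local version, with parameters, of the existence theorem of \cite{BK08}; we include a direct proof in the form we need. Section~\ref{s6} deals with characteristic zero.

\section{Preliminaries and notation}\label{s2}

Until Section~\ref{s6} the field $\Bbbk$ is algebraically closed of characteristic $p>2$. An element of a tensor square is written as $e=e'\otimes e''$, with summation understood.

\subsection{Double brackets}
\begin{definition}
A \emph{double Lie algebra} is a vector space $L$ with a linear map $\db{-,-}:L\otimes L\to L\otimes L$ such that $\db{b,a}=-\db{a,b}''\otimes\db{a,b}'$ and, for $e=\db{a,b}$,
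\begin{equation}\label{J}
\db{a,\db{b,c}'}\otimes\db{b,c}''=\db{a,c}'\otimes\db{b,\db{a,c}''}+\db{e',c}'\otimes e''\otimes\db{e',c}''.
\end{equation}
A \emph{double Poisson algebra} is a unital associative algebra $A$ with a double Lie bracket such that
\[
\db{a,bc}=\db{a,b}'\otimes\db{a,b}''c+b\db{a,c}'\otimes\db{a,c}''.
\]
\end{definition}

Identity \eqref{J} is the double Jacobi identity of \cite{VdB08}, with two of its terms rewritten by skew-symmetry. We use the following facts from \cite{VdB08}, whose proofs do not depend on the characteristic.
\begin{itemize}[leftmargin=4ex]
\item In a double Poisson algebra, $D_a(b)=\db{a,b}'\db{a,b}''$ is a derivation in $b$, and $[\bar a,\bar b]=\overline{D_a(b)}$ is a Lie bracket on $A_\natural$.
\item For a skew-symmetric bracket satisfying the Leibniz rule, it suffices to check \eqref{J} on generators. So a double Lie bracket on $L$ extends to a double Poisson bracket on the tensor algebra $\operatorname{T}(L)$.
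\item The formula $\{a_{ij},b_{kl}\}=\db{a,b}'_{kj}\db{a,b}''_{il}$ defines a Poisson bracket on $\orep$. In matrix form,
\begin{equation}\label{mat}
H_{\tr(a\xi)}(b)=\db{a,b}'\,\xi\,\db{a,b}'',\qquad \xi\in\Mat(\Bbbk).
\end{equation}
\end{itemize}

\subsection{Identities in characteristic $p$}
In any associative $\Bbbk$-algebra,
\begin{equation}\label{adp}
(\ad x)^p=\ad(x^p),\qquad(\ad x)^{p-1}y=\sum_{j=0}^{p-1}x^jyx^{p-1-j}.
\end{equation}
By Jacobson's formula, $(x+y)^p-x^p-y^p$ is a Lie polynomial of degree $p$ in $x,y$. It equals $(\ad x)^{p-1}y$ if the elements $(\ad x)^jy$, $j\ge0$, commute with each other. A Lie algebra admits a restricted structure as soon as all the derivations $(\ad x)^p$ are inner. See \cite[Chapter V, \S7]{Jac62}.

\begin{definition}
A Poisson algebra $R$ is \emph{$p$-closed} if for each $f\in R$ there is $g\in R$ with $H_f^p=H_g$.
\end{definition}

\begin{lemma}\label{gen}
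In any Poisson algebra, the elements $f$ such that $H_f^p$ is Hamiltonian form a subalgebra. Poisson quotients and localizations of a $p$-closed algebra are $p$-closed.
\end{lemma}
\begin{proof}
By Jacobson's formula these elements form a module over the Poisson center. If $H_f^p=H_g$, then $H_{f^2}^p=(2fH_f)^p=2f^pH_g=H_{2f^pg}$, because $H_f(f)=0$. Products are linear combinations of squares. Quotients are clear, and for localizations one writes $f/h=h^{-p}fh^{p-1}$.
\end{proof}

\begin{lemma}[Taylor formula]\label{tay}
Let $\partial$ be a derivation of an associative $\Bbbk$-algebra $B$, with $\partial^p=0$, and let $\partial x=1$. Then $P=\sum_{m<p}(-x)^m\partial^m/m!$ projects $B$ onto $\ker\partial$, and $B=\bigoplus_{m<p}x^m\ker\partial$.
\end{lemma}
\begin{proof}
One has $\partial P=0$ and $\sum_{m<p}x^mP\partial^m/m!=\operatorname{id}$. Applying powers of $\partial$ shows that the coefficients of the $x^m$ are unique.
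\end{proof}

\section{The double $p$-th power}\label{s3}

Let $L$ be a double Lie algebra, $T=\operatorname{T}(L)$, and $T_+=\bigoplus_{n\ge1}L^{\otimes n}$. Let $\tau(c_1\cdots c_n)=c_nc_1\cdots c_{n-1}$, and put $\cyc=1+\tau+\dots+\tau^{n-1}$ on $L^{\otimes n}$. For $\eta\in T_+$ we define an operator $X_\eta$ on $T_+$, depending linearly on $\eta$, by
\[
X_{ch}(gb)=g\,\db{c,b}'\,h\,\db{c,b}'',\qquad b,c\in L,\quad g,h\in T.
\]
The Leibniz rule in the first argument gives
\begin{equation}\label{Dw}
D_w(b)=X_{\cyc(w)}(b),\qquad w\in L^{\otimes n},\quad b\in L.
\end{equation}
Fix $a\in L$, and denote the derivation $D_a$ of $T$ by $D$. It raises degrees by one. We first bring $D^p$ to the form $X_\eta$, and then show that $\eta$ is a cyclic sum.

\begin{lemma}\label{l1}
For $b\in L$ one has $D^p(b)=X_{D^{p-1}a}(b)$.
\end{lemma}
\begin{proof}
Define $D_0$ on $T_+$ by $D_0(gb)=D(g)b$ for $g\in T$, $b\in L$. Then $D=D_0+X_a$ on $T_+$. Write \eqref{J} for the triple $(a,c,b)$, and apply the map $\alpha\otimes\beta\otimes\gamma\mapsto\alpha\beta h\gamma$. We get
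\[
D\big(\db{c,b}'\big)\,h\,\db{c,b}''=X_{ch}(Db)+X_{D(c)h}(b).
\]
Therefore
\[
D_0X_{ch}(gb)=D(g)X_{ch}(b)+gX_{ch}(Db)+gX_{D(c)h}(b)+gX_{cD(h)}(b).
\]
In other words, $D_0X_\eta-X_\eta D=X_{D\eta}$ for all $\eta\in T_+$.

For an operator $Z$ on $T_+$ put $\delta(Z)=D_0Z-ZD$. We have $\delta(\operatorname{id})=-X_a$ and $\delta(X_\eta)=X_{D\eta}$, so $\delta^p(\operatorname{id})=-X_{D^{p-1}a}$. On the other hand, $\delta$ is a difference of two commuting operators, so $\delta^p(\operatorname{id})=D_0^p-D^p$. It remains to note that $D_0$ vanishes on $L$.
\end{proof}

\begin{lemma}\label{l2}
There is $w\in L^{\otimes p}$ with $D^{p-1}a=\cyc(w)$.
\end{lemma}
\begin{proof}
Put $\eta=D^{p-1}a$. To show that $\tau\eta=\eta$, we color the letters. Let $\Xi$ be a vector space with basis $\xi_0,\xi_1,\xi_2$. Define a bracket on $L\otimes\Xi$ by
\[
\db{b\xi,c\zeta}=\db{b,c}'\xi\otimes\db{b,c}''\zeta .
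\]
It is skew-symmetric. It satisfies \eqref{J}, since in each of the three terms the colors stand in the same order as in the arguments. So $\mathfrak n=\operatorname{T}(L\otimes\Xi)_\natural$ is a Lie algebra. For $\xi,\zeta\in\Xi$, the element $D_{a\xi}^{p-1}(a\zeta)$ is $\eta$ with its last letter colored by $\zeta$ and all other letters colored by $\xi$.

Let $f_i=\overline{a\xi_i}\in\mathfrak n$. By \eqref{adp}, the coefficient of $s$ in $\ad(f_0+sf_1)^{p-1}f_2$, computed in $U(\mathfrak n)$, is the sum of all words with one letter $f_1$, one letter $f_2$, and $p-2$ letters $f_0$. Hence it is symmetric in $f_1,f_2$. Denote by $\eta(i,j)$ the tensor $\eta$ with color $\xi_1$ in position $i$, color $\xi_2$ in position $j$, and color $\xi_0$ elsewhere. Since $\mathfrak n$ embeds in $U(\mathfrak n)$, the symmetry reads
\[
\sum_{j=1}^{p-1}\overline{\eta(j,p)}=\sum_{j=1}^{p-1}\overline{\eta(p,j)}.
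\]
A cyclic word with a single letter of color $\xi_1$ is the same thing as an ordinary word beginning with that letter. Write both sides in this way, and compare the words whose last letter has color $\xi_2$. On the left only $j=1$ contributes, giving $\eta$. On the right only $j=p-1$ contributes, giving $\tau\eta$. Thus $\tau\eta=\eta$.

Choose a basis of $L$. The group $\langle\tau\rangle$ permutes the monomials of degree $p$, and all its orbits are free except for those of the powers $e^p$ of basis vectors. So an invariant tensor is a cyclic sum provided that no $e^p$ occurs in it. The coefficient of $e^p$ in $\eta$ equals the coefficient of $\overline{e^p}$ in $\bar\eta\in T_\natural$. But $\bar\eta=(\ad\bar a)^{p-1}\bar a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Take $L=A$, and let $a^{[p]}=w$ be as in Lemma~\ref{l2}. By \eqref{Dw} and Lemma~\ref{l1}, the derivations $D_a^p$ and $D_w$ of $\operatorname{T}(A)$ agree on generators, so they are equal. The multiplication map $\operatorname{T}(A)\to A$ respects the double brackets. This proves the assertion about $A_\natural$.

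Define $\ev:T_+\to\Mat(\orep)$ by $\ev(c_1\cdots c_n)=c_1\xi c_2\xi\cdots\xi c_n$. By \eqref{mat}, $H_{\tr(a\xi)}\circ\ev=\ev\circ D_a$. By \eqref{mat} and the Leibniz rule, $H_g(b)=\ev\big(X_{\cyc(w)}(b)\big)$ for $b\in A$. Hence
\[
H_{\tr(a\xi)}^p(b)=\ev(D_a^pb)=\ev(D_wb)=H_g(b).
\]
The entries $b_{kl}$ generate $\orep$, so the two derivations coincide. These entries are among the functions $\tr(a\xi)$. Thus $\orep$ is $p$-closed by Lemma~\ref{gen}, and Jacobson's criterion gives the restricted structures.
\end{proof}

\section{Poisson strata of $\rep$}\label{s4}

In this section $A$ is finitely generated and $\mathcal O=\orep$. The exponential of a Hamiltonian derivation is not available, and the following lemma provides a substitute.

\begin{lemma}\label{flow}
For $a\in A$ and $\xi\in\Mat(\Bbbk)$ there is a homomorphism $\Phi:\mathcal O\to\mathcal O[[t]]$ with
\begin{equation}\label{Phi}
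\Phi(b)=b+t\,\db{a,b}'\,\xi\,\Phi\big(\db{a,b}''\big),\qquad b\in A.
\end{equation}
In particular, $\Phi=\operatorname{id}+tH_{\tr(a\xi)}+O(t^2)$.
\end{lemma}
\begin{proof}
Equation \eqref{Phi} recursively defines a linear map $\Phi:A\to\Mat(\mathcal O[[t]])$ with $\Phi(1)=1$. If it is multiplicative modulo $t^m$, then the Leibniz rule gives, modulo $t^{m+1}$,
\[
\Phi(bc)\equiv bc+(\Phi(b)-b)\Phi(c)+b(\Phi(c)-c)=\Phi(b)\Phi(c).
\]
So $\Phi$ is a representation of $A$ over $\mathcal O[[t]]$.
\end{proof}

The map $\Phi$ need not preserve the Poisson bracket. However, it preserves its rank.

\begin{lemma}\label{rank}
For a prime ideal $\mathfrak p\subset\mathcal O$, the bracket has the same rank at $\mathfrak p$ and at the prime ideal $\Phi^{-1}(\mathfrak p[[t]])$.
\end{lemma}
\begin{proof}
Let $K$ be the residue field of $\mathfrak p$. For representations $\mu,\nu:A\to\Mat(K[[t]])$, let $\mathcal H(\mu,\nu)$ be the $K[[t]]$-module spanned by the maps
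\[
h^{\mu\nu}_{c,\zeta}:b\mapsto\mu\big(\db{c,b}'\big)\,\zeta\,\nu\big(\db{c,b}''\big),\qquad c\in A,\quad\zeta\in\Mat(K[[t]]).
\]
These maps are $(\mu,\nu)$-derivations, and so are determined by their values on generators of $A$. Thus $\mathcal H(\mu,\nu)$ is free of finite rank $\rho(\mu,\nu)$. Skew-symmetry gives $\tr\big(h^{\mu\nu}_{c,\zeta}(b)\zeta'\big)=-\tr\big(h^{\nu\mu}_{b,\zeta'}(c)\zeta\big)$, whence $\rho(\mu,\nu)=\rho(\nu,\mu)$. By \eqref{mat}, $\rho(\mu,\mu)$ is the rank of the Poisson bracket at the $K((t))$-point $\mu$.

Let $x$ be the representation over $K$ given by $\mathfrak p$, and let $y=x\circ\Phi$. For a linear map $h:A\to\Mat(K[[t]])$ put $(Rh)(b)=h(\db{a,b}')\,\xi\,y(\db{a,b}'')$. Write \eqref{J} for the triple $(c,a,b)$, and apply $\alpha\otimes\beta\otimes\gamma\mapsto t\,\mu(\alpha)\zeta x(\beta)\xi y(\gamma)$. Using \eqref{Phi} in the first term on the right, we obtain
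\[
(1+tR)\,h^{\mu x}_{c,\zeta}=h^{\mu y}_{c,\zeta}+t\,h^{\mu y}_{e',\,\zeta x(e'')\xi},\qquad e=\db{c,a}.
\]
The operator $1+tR$ is injective. By Nakayama's lemma it maps $\mathcal H(\mu,x)$ onto $\mathcal H(\mu,y)$. Hence $\rho(y,y)=\rho(y,x)=\rho(x,y)=\rho(x,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}, item 1)]
Call an ideal $I\subset\mathcal O$ \emph{stable} if $\Phi(I)\subset I[[t]]$ for all $a$ and $\xi$. Call a closed subset stable if its radical ideal is. Stable ideals are Poisson, and are closed under sums and intersections.

If $\mathfrak p$ is a minimal prime over a stable ideal $I$, then $\Phi^{-1}(\mathfrak p[[t]])$ is a prime between $I$ and $\mathfrak p$. So it equals $\mathfrak p$, and $\mathfrak p$ is stable. In particular, the components of $\rep$ are stable, and so are the radicals of stable ideals.

By Lemma~\ref{rank}, the locus where the rank is at most $r$ is stable. If $Z$ is a stable irreducible subvariety, then each $\Phi$ induces automorphisms of $\mathcal O(Z)[t]/(t^m)$ over $\Bbbk[t]/(t^m)$. They preserve the Fitting ideals of the module of relative differentials, so the singular locus of $Z$ is stable as well.

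Now remove from a stable closed set the pairwise intersections of its components, their singular loci, and the loci in each component where the rank is not maximal. What remains is a dense open subset which is a disjoint union of smooth Poisson varieties of constant rank. What was removed is stable. Noetherian induction finishes the proof.
\end{proof}

\section{Star-products}\label{s5}

\subsection{Local form of the bracket}
We use the following result.

\begin{theorem}[{\cite[Theorem 1.11]{BK08}} and the paragraph following it]\label{BK}
Let $Y\to B$ be a smooth morphism of $\Bbbk$-varieties with a relative symplectic form $\omega$. The sheaf of Hamiltonian vector fields is closed under $p$-th powers if and only if the Cartier operator annihilates $\omega$, that is, if and only if $\omega$ is Zariski locally exact.
\end{theorem}

\begin{proposition}\label{loc}
Let $Y$ be as in item 2) of Theorem~\ref{thB}. Every point of $Y$ has an affine neighborhood $\operatorname{Spec}R$ with elements $x_i,a_i\in R$ and commuting derivations $\partial_i$, $1\le i\le2n$, such that
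\begin{enumerate}[label=\alph*)]
\item $\partial_ix_j=\delta_{ij}$ and $\partial_i^p=0$;
\item the matrix $\Omega_{ij}=\partial_ia_j-\partial_ja_i$ is invertible, and the alternating form it defines on $R^{2n}$ has a symplectic basis;
\item $\{f,g\}=\sum\pi_{ij}\,\partial_if\,\partial_jg$, where $\pi=\Omega^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take the point closed, and we shrink $Y$ freely. By Theorem~\ref{thA} and Lemma~\ref{gen} the local rings of $Y$ are $p$-closed. Choose $x_1,\dots,x_{2n}$ vanishing at the point such that the matrix $\pi_{ij}=\{x_i,x_j\}$ is invertible, and put $\partial_i=\sum_j(\pi^{-1})_{ij}H_{x_j}$. Then $\partial_ix_j=\delta_{ij}$. As the rank is $2n$, the $\partial_i$ form a basis of the module $\mathcal F$ spanned by the Hamiltonian derivations. This gives the formula in c).

The module $\mathcal F$ is closed under commutators. It is closed under $p$-th powers by Jacobson's formula and Hochschild's formula $(f\theta)^p=f^p\theta^p+(f\theta)^{p-1}(f)\,\theta$. The elements $[\partial_i,\partial_j]$ and $\partial_i^p$ of $\mathcal F$ kill all the $x_l$, so they vanish.

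Complete the $x_i$ to local coordinates by functions $y_1,\dots,y_c$. Let $z_j$ be the image of $y_j$ under the product of the projections of Lemma~\ref{tay} for the pairs $(\partial_i,x_i)$. The $z_j$ are Casimir functions, and $z_j-y_j\in(x_1,\dots,x_{2n})$. So $(x,z)$ are local coordinates, and $z:Y\to\mathbb A^c$ is smooth with relative tangent module $\mathcal F$. Up to sign, the bracket is given by the relative symplectic form $\sum_{i<j}(\pi^{-1})_{ij}\,dx_i\wedge dx_j$. Theorem~\ref{BK} provides the $a_i$. Finally, a nondegenerate alternating form over a local ring has a symplectic basis.
\end{proof}

\subsection{The construction}
We restrict the algebra of differential operators to the graph of a primitive of the symplectic form, and then split off the normal directions. The first idea also occurs in \cite{BV24}. The splitting is modeled on the local arguments of \cite{BK08}, and the filtration is that of B.~Fedosov \cite{Fed94}.

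\begin{proposition}\label{quant}
A Poisson algebra $R$ satisfying a)--c) has a star-product with the properties listed in item 2) of Theorem~\ref{thB}.
\end{proposition}
\begin{proof}
The Poisson center is $S=\bigcap\ker\partial_i$. By Lemma~\ref{tay}, $R$ is free over $S$ with basis $x^m$, $0\le m_i<p$.

\textit{The ambient algebra.}
Adjoin to $R[\hbar]$ commuting variables $\eta_i$ with $[\eta_i,f]=\hbar\,\partial_if$. The elements $\eta_i^p+a_i^p$ are central. Let $\W$ be the $\hbar$-adic completion of the quotient by them. For $\zeta_i=\eta_i+a_i$ we have in $\W$
\begin{equation}\label{rel}
[\zeta_i,f]=\hbar\,\partial_if,\qquad[\zeta_i,\zeta_j]=\hbar\,\Omega_{ij},\qquad\zeta_i^p=\hbar^{p-1}\partial_i^{p-1}a_i .
\end{equation}
The ordered monomials $\zeta^m$, $0\le m_i<p$, form a basis of $\W$ over $R[[\hbar]]$. Give $R$, $\zeta_i$, $\hbar$ the weights $0,1,2$, and let $F^d$ consist of the series whose terms have weight at least $d$. By \eqref{rel} this is a complete multiplicative filtration.

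In $\gr\W$ the ring $R$ is central, and $\zeta_i^p=0$ because $2(p-1)>p$. The commutators of the $\zeta_i$ are central too, so all their $R$-linear combinations have zero $p$-th power. Passing to a symplectic basis, we see that $\gr\W$ is the $R[\hbar]$-algebra generated by $q_1,r_1,\dots,q_n,r_n$ with relations
\[
[q_i,r_j]=\hbar\,\delta_{ij},\qquad[q_i,q_j]=[r_i,r_j]=0,\qquad q_i^p=r_i^p=0.
\]

Since $[\W,\W]\subset\hbar\W$, the $p$-th power map is additive modulo $\hbar^{p-1}$ by Jacobson's formula, and has central values there by \eqref{adp}. It is then multiplicative modulo $\hbar^{p-1}$, as $2uv\equiv(u+v)^2-u^2-v^2$ modulo $\hbar$; cf.\ \cite[Lemma 1.3]{BK08}. The ideal $F^1$ is generated by $\hbar$ and the $\zeta_i$. So \eqref{rel} implies
\begin{equation}\label{frob}
u^p\in\hbar^{p-1}\W\qquad\text{for all }u\in F^1.
\end{equation}

\textit{Lifting the generators.}
We lift the pairs $q_i,r_i$ to $F^1$ one at a time, keeping all their relations. Suppose that the first $j$ pairs are lifted, and that their centralizer $B$ satisfies $\gr B=R[\hbar]\langle q_i,r_i:i>j\rangle$. Note that $B$ is closed and $B\cap\hbar\W=\hbar B$. Write $q,r$ for the next pair. On $\gr B$ the operator $\hbar^{-1}\ad q$ is $\partial/\partial r$.

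Take $\hat q\in F^1\cap B$ with symbol $q$. By \eqref{frob}, $\hat q^{\,p}=\hbar^{p-1}e$ with $e\in B$. Suppose $e\in F^m$, $m\ge0$. Its class $\bar e\in\gr^mB$ commutes with $q$. Choose $f\in F^{m+p-1}\cap B$ with symbol $\bar e\,r^{p-1}$. The part of $(\hat q+f)^p$ linear in $f$ is $(\ad\hat q)^{p-1}f$, which has symbol $-\hbar^{p-1}\bar e$. The terms with at least two factors $f$ have weight at least $2(m+p-1)+p-2>m+2(p-1)$. Thus, by \eqref{frob}, $(\hat q+f)^p\in\hbar^{p-1}F^{m+1}$. As $f\in F^2$, the symbol of $\hat q$ is unchanged. Iterating, we achieve $\hat q^{\,p}=0$.

The derivation $\partial=\hbar^{-1}\ad\hat q$ of $B$ now satisfies $\partial^p=0$. Take $\hat r\in F^1\cap B$ with symbol $r$, and suppose $\partial\hat r-1\in F^m$, $m\ge1$. This element is killed by $\partial^{p-1}$, so its symbol is the derivative in $r$ of an element of $\gr^{m+1}B$. Subtracting a lift of that element from $\hat r$ and iterating, we achieve $[\hat q,\hat r]=\hbar$.

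Next, write $\hat r^{\,p}=\hbar^{p-1}e$. This $e\in B$ commutes with $\hat q$ and $\hat r$. Jacobson's formula gives
\[
(\hat r+e\hat q^{\,p-1})^p=\hbar^{p-1}e+(\ad\hat r)^{p-1}(e\hat q^{\,p-1})=0.
\]
We replace $\hat r$ by $\hat r+e\hat q^{\,p-1}$. This changes neither its symbol nor its commutator with $\hat q$.

Finally, $\partial$ and $\partial'=-\hbar^{-1}\ad\hat r$ commute and have zero $p$-th powers. Apply Lemma~\ref{tay} to $(\partial,\hat r)$ and then to $(\partial',\hat q)$. We get a projection of $B$ onto the centralizer $B'$ of $\hat q,\hat r$. It preserves the filtration and induces the identity on the centralizer of $q,r$ in $\gr B$. So $\gr B'$ equals this centralizer, and the induction continues.

\textit{The star-product.}
After $n$ steps we obtain a centralizer $Z$ with $\gr Z=R[\hbar]$. It is complete, has no $\hbar$-torsion, and $Z/\hbar Z=\W/F^1=R$. It contains $S[[\hbar]]$ in its center. Lifting the basis $x^m$, with $1$ lifted to $1$, identifies $Z$ with $R[[\hbar]]$ as an $S[[\hbar]]$-module. The coefficients of the resulting product are $S$-bilinear. They are therefore bidifferential, because $(\ad x_i)^p=\ad(x_i^p)$ vanishes on $S$-linear operators.

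Let us compute the commutator. Let $\tilde f,\tilde g\in Z$ lift $f,g\in R$, and write $\tilde f\equiv f+\sum c_i\zeta_i$ modulo $F^2=\hbar\W+F^1F^1$. The left ideal $F^1$ is generated by $\hbar$ and the lifts $\hat q_i,\hat r_i$, which commute with $\tilde f$. Hence $[\tilde f,F^1]\subset\hbar F^1$. Applied to $\zeta_j$ this gives $\partial_jf+\sum_i\Omega_{ji}c_i=0$, that is, $c_i=\sum_j\pi_{ji}\partial_jf$. Applied to $\tilde g-g$ it gives
\[
[\tilde f,\tilde g]\equiv[\tilde f,g]\equiv\hbar\sum_ic_i\,\partial_ig=\hbar\{f,g\}\pmod{\hbar F^1}.
\]

Lastly, $\W[\hbar^{-1}]$ is obtained from the Weyl algebra on $x_i,\eta_i/\hbar$ by a base change of its center to $S((\hbar))$. So it is Azumaya of degree $p^{2n}$. The elements $\hat q_i,\hat r_i$ generate in it a matrix algebra of size $p^n$ over $\Bbbk((\hbar))$. Their centralizer $Z[\hbar^{-1}]$ is thus Azumaya of degree $p^n$.
\end{proof}

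Propositions~\ref{loc} and~\ref{quant} prove item 2) of Theorem~\ref{thB}. The star-product extends to the function field, since the latter is obtained by inverting $p$-th powers.

\begin{corollary}\label{corF}
Let $A=\Bbbk\langle x_1,\dots,x_d\rangle$ carry a double Poisson bracket which is nondegenerate on $\rep$. Then $\orep$ has a star-product which is bilinear over its subring of $p$-th powers.
\end{corollary}
\begin{proof}
Use the global coordinates of the affine space $\rep$. The symplectic form is locally exact. It is then exact, because the de Rham differential is linear over the $p$-th powers and the variety is affine. Projective modules over a polynomial ring are free by the Quillen--Suslin theorem, so hyperbolic planes can be split off one by one. Thus a)--c) hold globally.
\end{proof}

\section{An obstruction in characteristic zero}\label{s6}

\begin{lemma}\label{logc}
The field $\Bbbk(t_1,\dots,t_m)$ with the bracket $\{t_i,t_j\}=\lambda_{ij}t_it_j$, $\lambda_{12}\ne0$, is not $p$-closed.
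\end{lemma}
\begin{proof}
We have $H_{t_1}^p(t_2)=\lambda_{12}^pt_1^pt_2$. If $H_{t_1}^p=H_g$, then $\sum_i\lambda_{i2}\,t_i\,\partial g/\partial t_i=\lambda_{12}^pt_1^p$. Expand both sides in the basis $t^l$, $0\le l_i<p$, over the subfield of $p$-th powers. The coefficient of $1$ is zero on the left and nonzero on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Suppose $\lambda_{12}\ne0$. The generic point of the subvariety gives a representation $\rho:A\to\Mat(K')$. Here $K'=K$ for a subvariety of $\rep$, and $K'$ is a finite extension of $K$ for a subvariety of the quotient. By the \emph{coordinates} of $a\in A$ we mean the entries of $\rho(a)$ in the first case, and $\tr\rho(a)$ in the second. They lie in $K$ and generate it; in the second case this is Procesi's theorem \cite{Pro76}.

Fix generators of $A$. Write $t_i=P_i/Q_i$, where $P_i,Q_i$ are polynomials in coordinates of words in these generators. Choose a finitely generated subring $\Lambda\subset k$ which contains
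\begin{itemize}[leftmargin=4ex]
\item $1/2$, the $\lambda_{ij}$, $1/\lambda_{12}$, and the coefficients of the polynomials $P_i,Q_i$;
\item the coefficients in some expressions of the double brackets of the generators through words;
\item the nonzero coefficients, and their inverses, of numerators and denominators of the following rational functions of $t$: the $Q_i$, and the coefficients of the minimal polynomials over $K$ of the entries of the generators under $\rho$.
\end{itemize}
Let $\mathfrak o$ be a valuation ring of $k$ dominating the localization of $\Lambda$ at a maximal ideal. Its residue field $\Bbbk$ is algebraically closed of odd characteristic $p$.

Let $A_{\mathfrak o}\subset A$ be the $\mathfrak o$-algebra spanned by the words. It is torsion-free, hence flat over $\mathfrak o$, so its tensor powers embed in those of $A$. Therefore it inherits the double Poisson bracket, and so does $A_\Bbbk=A_{\mathfrak o}\otimes_{\mathfrak o}\Bbbk$.

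Extend the valuation to $K$ by the Gauss rule, and further to $K'$. The bracket on $K$ descends to the residue field $\Bbbk(t_1,\dots,t_m)$, where it is log-canonical and nonzero. By the choice of $\Lambda$, the matrices $\rho(a)$, $a\in A_{\mathfrak o}$, have integral entries, and the $Q_i$ are units. Reducing the coordinates, we obtain a Poisson homomorphism from $\mathcal O(\operatorname{Rep}_N(A_\Bbbk))$ in the first case, and a Lie homomorphism from $(A_\Bbbk)_\natural$ in the second, whose image generates the field $\Bbbk(t_1,\dots,t_m)$.

By Theorem~\ref{thA}, for each $f$ in this image there is $g$ such that $H_f^p=H_g$ on the image, and hence on the whole field. By Lemma~\ref{gen} and its proof, the field is $p$-closed. This contradicts Lemma~\ref{logc}.
\end{proof}

\begin{corollary}\label{corG}
Let $\Sigma$ be a compact connected oriented surface of positive genus, and $A=\mathbb C[\pi_1\Sigma]$. No double Poisson bracket on $A$ induces the Goldman bracket on $A_\natural$.
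\end{corollary}
\begin{proof}
The variety $\operatorname{Rep}_1(A)$ is the torus with characters $t_\alpha$, $\alpha\in H_1(\Sigma,\mathbb Z)$. The Goldman bracket gives $\{t_\alpha,t_\beta\}=(\alpha\cdot\beta)\,t_\alpha t_\beta$, and the intersection form is nonzero.
\end{proof}

\begin{thebibliography}{VdB08}

\bibitem[BYZ17]{BYZ17} Y.-H. Bao, Y. Ye, J. J. Zhang, \emph{Restricted Poisson algebras}, Pacific J. Math. 289 (2017); arXiv:1607.05958.

\bibitem[BK08]{BK08} R. Bezrukavnikov, D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438; arXiv:math/0501247.

\bibitem[BV24]{BV24} E. Bogdanova, V. Vologodsky, \emph{On the Bezrukavnikov--Kaledin quantization of symplectic varieties in characteristic $p$}, Compos. Math. 160 (2024).

\bibitem[Fed94]{Fed94} B. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

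\bibitem[Gol86]{Gol86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

\bibitem[Jac62]{Jac62} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[Kon03]{Kon03} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[KR00]{KR00} M. Kontsevich, A. Rosenberg, \emph{Noncommutative smooth spaces}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000, 85--108.

\bibitem[MT14]{MT14} G. Massuyeau, V. Turaev, \emph{Quasi-Poisson structures on representation spaces of surfaces}, Int. Math. Res. Not. (2014), no. 1, 1--64.

\bibitem[Pro76]{Pro76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[Saf25]{Saf25} N. Safonkin, \emph{What is a double star-product?}, arXiv preprint, 2025.

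\bibitem[VdB08]{VdB08} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.

\end{thebibliography}
\end{document}
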